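# An elementary proof of the degenerate analogue of Ariki's categorification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the categorification theorem of Brundan and Kleshchev for degenerate cyclotomic Hecke algebras over $\mathbb C$ without the Kazhdan–Lusztig conjecture, perverse sheaves, category $\mathcal O$ or finite $W$-algebras. The positivity behind the theorem comes from a short induction with real bilinear forms on finite dimensional modules over a polynomial ring.

## 1. Introduction

Ariki [A] proved that the projective indecomposable modules of cyclotomic Hecke algebras realize the canonical basis of an integrable highest weight module, as conjectured in level one in [LLT]. Brundan and Kleshchev [BK3, Theorem 3.10] proved the counterpart for the degenerate cyclotomic Hecke algebras
$$H_d/\langle (x_1-m_1)\cdots(x_1-m_l)\rangle,\qquad m_1,\dots,m_l\in\mathbb Z.$$
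Their theorem identifies projective, irreducible and Specht modules with the canonical basis, the dual-canonical basis and the standard monomials of a $\mathfrak{gl}_\infty(\mathbb C)$-module. It also determines the Cartan pairing and the branching rules.

The proofs known to us are of two kinds. Those of the first kind rest on the decomposition theorem for perverse sheaves. They combine the isomorphisms of [BK2, R1] with [A], or with the geometric realization of quiver Hecke algebras in [VV, R2]. Those of the second kind start from the Kazhdan–Lusztig conjecture and transport it out of category $\mathcal O$. In [BK3] this is done by Schur–Weyl duality for higher levels, which is proved in [BK1] using finite $W$-algebras; at the affine level one has the functors of [AS, Su]. The Kazhdan–Lusztig conjecture has an algebraic proof by Elias and Williamson [EW]. That proof uses Soergel's categorification of the Hecke algebra, his formula for homomorphism spaces, the linearity of Rouquier complexes, and the description of category $\mathcal O$ in [So].

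This article gives a proof that uses none of these results. Its core is a Hodge–Riemann induction, whose outline we take from [EW] and [dCM]: deform a Lefschetz operator, find its signature in a limit, and exclude degenerations by a weak Lefschetz argument. We make two changes.

First, we work with Soergel *modules* instead of bimodules. The Hodge–Riemann relations then control homomorphisms directly, as in [AHL], so no character theory is needed. Second, we include in the induction hypothesis an expression for every linear form as a combination of operators $\delta^*\delta$. This replaces Rouquier complexes. An elementary divisibility argument then carries the result over to Hecke algebras.

We quote the facts (C1)–(C3) and (H1)–(H3) listed in Section 2, the Grothendieck group theorem of Khovanov and Lauda stated in §4.1, and textbook facts about symmetric groups. The first three concern quantum groups alone. The quoted theorems on Hecke and quiver Hecke algebras hold in every characteristic, whereas the identification with the canonical basis can fail in positive characteristic [Wi].

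The article has four further sections.

- Section 2 fixes notation and lists the quoted facts.
- Section 3 shows that an indecomposable Soergel module has a non-negatively graded endomorphism algebra, with a division algebra in degree zero.
- Section 4 transfers this to quiver Hecke algebras and finds the irreducible characters of $H_d$.
- Section 5 deduces the categorification theorem (Theorem 5.4).

## 2. Canonical bases and Hecke algebras

### 2.1. Some combinatorics

Fix a non-empty interval $I\subseteq\mathbb Z$, finite or infinite, and put $I_+=I\cup(I+1)$. Fix a dominant weight $\Lambda=\Lambda_{m_1}+\dots+\Lambda_{m_l}$ of $\mathfrak{gl}_{I_+}(\mathbb C)$ with $m_1\ge\dots\ge m_l$. Level zero is trivial, so we assume $l\geq1$. For $\alpha\in Q_+=\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$ of height $d$, let $I^\alpha$ be the set of words $\mathbf i=(i_1,\dots,i_d)$ with $\sum_r\alpha_{i_r}=\alpha$.

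Let $A=(\lambda^{(1)},\dots,\lambda^{(l)})$ be a multipartition. The box in row $r$ and column $s$ of $\lambda^{(k)}$ has *residue* $m_k+s-r$. Let $\mathrm{Col}^\Lambda$ be the set of multipartitions with all residues in $I$. Let $\mathrm{Std}^\Lambda$ be the subset on which $\lambda^{(k)}_{j+m_k-m_{k+1}}\le\lambda^{(k+1)}_j$ for all $j\geq 1$ and $k<l$. These are the column-strict and standard tableaux of [BK3], written as multipartitions.

Write $A\le B$ if $A$ and $B$ have the same multiset of residues and, for all $k$ and $i$, the first $k$ components of $A$ contain at most as many boxes of residue $i$ as those of $B$. Put $a_k(A)=|\lambda^{(1)}|+\dots+|\lambda^{(k-1)}|$. A partition is determined by its residues, so
$$A\le B\ \text{ and }\ a_k(A)\ge a_k(B)\text{ for all }k\quad\Longrightarrow\quad A=B.\tag{2.1}$$

List the addable ($+$) and removable ($-$) boxes of residue $i$ from top to bottom, starting with $\lambda^{(1)}$, and repeatedly cancel adjacent pairs $-+$. Then $\varepsilon_i(A)$ is the number of surviving signs $-$. The operator $\tilde e_i$ removes the box of the first surviving $-$, and $\tilde f_i$ adds the box of the last surviving $+$. They are undefined when there is no such sign.

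### 2.2. Canonical bases

The quantized module $F(\Lambda)=V(\Lambda_{m_1})\otimes\dots\otimes V(\Lambda_{m_l})$ has a monomial basis $\{M_A\mid A\in\mathrm{Col}^\Lambda\}$. Let $L_A$ be the unique bar-invariant vector in $M_A+\sum_{B<A}q\mathbb Z[q]M_B$, and write
$$M_B=\sum_A d_{A,B}(q)L_A .$$
Thus $d_{A,A}=1$, and $d_{A,B}=0$ unless $A\le B$.

Specializing at $q=1$ gives the lattice $F(\Lambda)_{\mathbb Z}$. The Chevalley generator $f_i$ (resp. $e_i$) acts on $M_A$ by adding (resp. removing) a box of residue $i$ in all possible ways. These operators are adjoint for the form $\langle\cdot,\cdot\rangle$ in which the $M_A$ are orthonormal.

Let $V(\Lambda)_{\mathbb Z}$ be the lattice generated from $v_\Lambda=M_\varnothing$ by divided powers. The form restricts to the Shapovalov form on it. Let $V(\Lambda)^*_{\mathbb Z}$ be the dual lattice, and let $\pi$ be the orthogonal projection onto $\mathbb Q\otimes V(\Lambda)_{\mathbb Z}$. Put $S_A=\pi(M_A)$ and $D_A=\pi(L_A)$.

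Let $\mathbf f$ be the $\mathbb Z[q,q^{-1}]$-form of the negative half of the quantum group, with generators $F_i$ and canonical basis $\mathbf B$. Give it Lusztig's form, normalized by $(F_i,F_i)=(1-q^2)^{-1}$. We need three facts.

**(C1)** A homogeneous $b\in\mathbf f$ lies in $\mathbf B\cup-\mathbf B$ if it is bar-invariant and $(b,b)\in1+q\mathbb Z[[q]]$. See [L, Theorem 14.2.3], or [Ka1] for an algebraic treatment.

**(C2)** The non-zero vectors $bv_\Lambda$, $b\in\mathbf B$, are distinct and form a basis of $V(\Lambda)_{\mathbb Z}$ [L, Theorem 14.4.11]. The dual basis of $V(\Lambda)_{\mathbb Z}^*$ is $\{D_A\mid A\in\mathrm{Std}^\Lambda\}$, and $D_A=0$ for all other $A$ [B, Theorem 26 and Remark 27].

**(C3)** The set $\mathrm{Std}^\Lambda$ is stable under $\tilde e_i$ and $\tilde f_i$. For $A\in\mathrm{Std}^\Lambda$,
$$e_iD_A\in\varepsilon_i(A)D_{\tilde e_iA}+\sum_{\varepsilon_i(B)<\varepsilon_i(A)-1}\mathbb Z D_B.$$
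This is [Ka2, §5.3] combined with the tensor product rule for crystals.

For infinite $I$ the bases are direct limits over finite intervals, and these facts pass to the limit.

Let $P_A$ be the canonical basis vector dual to $D_A$. By (C2),
$$S_B=\sum_{A\in\mathrm{Std}^\Lambda}d_{A,B}(1)D_A,\qquad P_A=\sum_{B\in\mathrm{Col}^\Lambda}d_{A,B}(1)M_B,\tag{2.2}$$
where the second formula holds because $\langle P_A,M_B\rangle=\langle P_A,S_B\rangle$. So our $P_A$ agrees at $q=1$ with that of [BK3].

Put $f_{\mathbf i}=f_{i_d}\cdots f_{i_1}$. For $v\in V(\Lambda)^*_{\mathbb Z}$ define
$$\operatorname{ch}v=\sum_{\mathbf i}\langle f_{\mathbf i}v_\Lambda,v\rangle\,\mathbf i .$$
This map is injective. For $b\in\mathbf B$, let $\chi_b$ be the formal sum of words in which $\mathbf i$ occurs with the coefficient of $b$ in $f_{\mathbf i}$. Then
$$\operatorname{ch}D_A=\chi_b\quad\text{if }P_A=bv_\Lambda.\tag{2.3}$$

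### 2.3. Degenerate cyclotomic Hecke algebras

The degenerate affine Hecke algebra is $H_d=\mathbb C[x_1,\dots,x_d]\otimes\mathbb CS_d$, where $s_rx_{r+1}=x_rs_r+1$ and $s_r$ commutes with $x_j$ for $j\ne r,r+1$. Its center consists of the symmetric polynomials. The character of a finite dimensional module $M$ is $\operatorname{ch}M=\sum(\dim M_{\mathbf i})\,\mathbf i$, where $M_{\mathbf i}$ is the generalized weight space for the $x_r$.

Let $H_d^{\mathbf m}$ be the quotient of $H_d$ by $\prod_k(x_1-m_k)$, and let $e(\mathbf i)\in H_d^{\mathbf m}$ be the projection onto $M_{\mathbf i}$. Put
$$H^\Lambda_\alpha=\sum_{\mathbf i\in I^\alpha}H_d^{\mathbf m}e(\mathbf i),\qquad H^\Lambda=\bigoplus_{\alpha\in Q_+}H_\alpha^\Lambda .$$
Write $\operatorname{Rep}(H^\Lambda)$ and $\operatorname{Proj}(H^\Lambda)$ for the finite dimensional modules and the projective ones among them. The functor $e_i$ takes the generalized $i$-eigenspace of $x_d$ and restricts to $H_{d-1}$, and $f_i$ is its left adjoint. Duals are formed using the anti-automorphism that fixes all $s_r$ and $x_r$.

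**(H1)** The elements $x_1^{r_1}\cdots x_d^{r_d}w$, with $0\le r_j<l$ and $w\in S_d$, form a basis of $H_d^{\mathbf m}$. This holds for all $\mathbf m\in\mathbb C^l$, with structure constants polynomial in $\mathbf m$ [K, Theorem 7.5.6], [AMR, §6].

**(H2)** Irreducible $H_d$-modules are self-dual and have linearly independent characters. The character of an induction product is the shuffle product of the characters [K, §5.3].

**(H3)** The functors $e_i$ and $f_i$ are biadjoint and commute with duality [K, Lemma 8.2.2]. Suppose $D$ is irreducible and $\varepsilon\ge1$ is maximal with $e_i^\varepsilon D\ne0$. Then the socle of $e_iD$ is irreducible and is not killed by $e_i^{\varepsilon-1}$ [K, §5.1].

## 3. Soergel modules

### 3.1. Lefschetz modules

Let $K=\mathbb R[z_1,\dots,z_n]$ with $\deg z_j=1$, acted on by $W=S_n$. In this section a *module* is a finite dimensional graded $K$-module, and homomorphisms preserve degree. We write $\mathrm{END}$ for the graded algebra of endomorphisms of all degrees, and $M[r]^j=M^{j-r}$.

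Give the linear forms the inner product in which the $z_j$ are orthonormal. The positive roots are the $z_j-z_k$ with $j<k$. Fix a linear form $\rho$ with $(\rho,\beta)>0$ for every positive root $\beta$.

A *form of degree $c$* on $M$ is a non-degenerate symmetric bilinear form such that $K$ acts by self-adjoint operators and $\langle M^j,M^k\rangle=0$ unless $j+k=c$. Let $\eta$ be a self-adjoint operator of degree one. For $2j\le c$, call $u\in M^j$ *primitive* if $\eta^{c-2j+1}u=0$. Consider the conditions:

- **(HL)** $\eta^{c-2j}$ is injective on $M^j$ whenever $2j\le c$.
- **(HR)** $(-1)^j\langle u,\eta^{c-2j}u\rangle>0$ for every non-zero primitive $u\in M^j$.

Condition (HR) implies (HL). It also implies that $M$ is an orthogonal sum of *strings*, each spanned by $u,\eta u,\dots,\eta^{c-2j}u$ with $u$ primitive. It is an open condition on $\eta$. In a connected family of operators satisfying (HL), either all members or none satisfy (HR), because the primitive spaces vary continuously and carry non-degenerate forms.

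We call $M$, with its form, a *Lefschetz module of degree $c$* if $\rho$ satisfies (HR). Then $M[r]$ is Lefschetz of degree $c+2r$ once the form is multiplied by $(-1)^r$.

**Lemma 3.1.** *Let $\phi:M\to M'$ be a homomorphism between Lefschetz modules of degrees $c$ and $c'$.*

(i) *If $c<c'$, then $\phi=0$.*

(ii) *If $c=c'$, then $\ker\phi$ and $\operatorname{im}\phi$ are orthogonal direct summands.*

*Hence every summand of $M$ is Lefschetz for the restricted form, and $M$ is an orthogonal sum of indecomposables. A non-zero homomorphism between indecomposable Lefschetz modules of equal degree is an isomorphism.*

*Proof.* If $u\in M^j$ is primitive, then $\rho^{c-2j+1}\phi(u)=0$. In case (i) this forces $\phi(u)=0$ by (HL). In case (ii) it shows that $\phi$ preserves primitive vectors, so its kernel and image are sums of strings. By (HR) the form is non-degenerate on both. A summand of $M$ is the image of an idempotent, and the remaining assertions follow. ∎

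### 3.2. Induction functors

Let $J\subseteq W$ be a standard parabolic subgroup with longest element $w_J$, and let $\partial_w$ denote the divided difference operators. Recall that $K$ is free over $K^J$, that the pairing $\partial_{w_J}(fg)$ on $K$ is perfect, and that $\mathrm{END}_{K^J}(K)=\bigoplus_{w\in J}K\partial_w$; see [D] and [R1, §3.1].

Put $\theta_JM=K\otimes_{K^J}M$. A form of degree $c$ on $M$ induces the form
$$\langle f\otimes u,g\otimes v\rangle=\langle\partial_{w_J}(fg)u,v\rangle$$
of degree $c+\ell(w_J)$ on $\theta_JM$.

Let $s$ be a simple reflection with root $\gamma$, and write $\theta_s=\theta_{\langle s\rangle}$. A linear form $h$ acts on $\theta_sM=1\otimes M\oplus\gamma\otimes M$ in two commuting self-adjoint ways. One is the module action, written $h$. The other is $h^{\rm in}=1\otimes h$. The multiplication map $\mu:\theta_sM\to M$ intertwines both with the action of $h$ on $M$.

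From $\partial_s(\gamma g)+\gamma\,\partial_s g=2g$ we get $\mu^*u=\frac12(\gamma\otimes u+1\otimes\gamma u)$. Thus $\mu\mu^*=\gamma$ and $\mu^*\mu=\frac12(\gamma+\gamma^{\rm in})$. Since $s$-invariant forms cross the tensor sign,
$$h=(sh)^{\rm in}+(h,\gamma)\,\mu^*\mu .\tag{3.1}$$

**Lemma 3.2.** *If $M$ is Lefschetz, then $\epsilon\rho+\rho^{\rm in}$ satisfies (HR) on $\theta_sM$ for small $\epsilon>0$.*

*Proof.* Write $\rho=\rho_0+\kappa\gamma$ with $s\rho_0=\rho_0$ and $\kappa>0$. Denote $1\otimes u+\epsilon\kappa\gamma\otimes v$ by $u+\xi v$. After division by $2\epsilon\kappa$, the form becomes
$$\langle u+\xi v,u'+\xi v'\rangle=\langle u,v'\rangle+\langle v,u'\rangle .$$
The operator becomes $\rho+\epsilon\rho_0+\xi$, where $\xi^2=\epsilon^2\kappa^2\gamma^2$. By openness it suffices to treat $\eta=\rho+\xi$ with $\xi^2=0$.

We may replace $M$ by one string $u,\dots,\rho^ru$. The primitive vectors are then the multiples of $u$ and, if $r>0$, of $v=\rho u-r\xi u$. We have
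$$\langle u,\eta^{r+1}u\rangle=(r+1)\langle u,\rho^ru\rangle_M,\qquad \langle v,\eta^{r-1}v\rangle=-(r+1)\langle u,\rho^ru\rangle_M .$$
These have the required signs. ∎

Call a module *$s$-induced* if it is isomorphic to $K\otimes_{K^s}N_0$ for a graded $K^s$-module $N_0$.

**Lemma 3.3.** *If $N$ is $s$-induced, then $\theta_sN=E_0\oplus E_1$ with $E_0\cong N$ and $E_1\cong N[1]$, and $\mu$ is injective on $E_0$. If $N$ is also Lefschetz, the form on $\theta_sN$ vanishes on $E_0$.*

*Proof.* In $K\otimes_{K^s}K\otimes_{K^s}N_0$ take $E_0=K\otimes1\otimes N_0$ and $E_1=K\otimes\gamma\otimes N_0$. The form on $E_0$ has degree one more than the form on $N$. It therefore defines a homomorphism $N\to N[1]$, which is zero by Lemma 3.1(i). ∎

**Lemma 3.4.**

(i) *If $X$ is a finite dimensional indecomposable graded $K^J$-module, then $K\otimes_{K^J}X$ is indecomposable, and $\mathrm{END}(X)$ embeds in $\mathrm{END}(K\otimes_{K^J}X)$.*

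(ii) *If $M$ has a form and $s_1\cdots s_r$ is a reduced word for $w_J$, then $\theta_JM$ is a summand of $\theta_{s_1}\cdots\theta_{s_r}M$.*

(iii) *Let $M$ have a form and let $J=\langle s,t\rangle$ with $s\neq t$. If $st=ts$, then $\theta_s\theta_tM\cong\theta_JM$. Otherwise $\theta_s\theta_t\theta_sM\cong\theta_JM\oplus\theta_sM[1]$.*

*Proof.* (i) By freeness, $\mathrm{END}(K\otimes_{K^J}X)=K\otimes_{K^J}\mathrm{END}(X)$. The $z_j$ generate a nilpotent ideal of this algebra. The quotient by that ideal is a quotient of $\mathrm{END}(X)$, so the degree zero part is local.

(ii) The map $f\otimes u\mapsto f\otimes1\otimes\dots\otimes1\otimes u$ preserves forms. Hence it is injective, and its image has an orthogonal complement.

(iii) The first case follows from (ii) by counting dimensions. In the second case, consider the degree one map
$$\theta_sM\to\theta_s\theta_t\theta_sM,\qquad f\otimes u\mapsto f\otimes\mu_t^*(1\otimes u).$$
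The operator $\mu_t\mu_t^*$ is multiplication by the root of $t$, and $\partial_s$ sends that root to $-1$. So the map multiplies the form by $-1$. Its image is orthogonal to $\theta_JM$ because $\partial_s^2=0$. The dimensions add up, since $8=6+2$. ∎

### 3.3. The Hodge–Riemann relations

Let $\mathcal S_k$ be the class of direct sums of shifts of summands of the modules $\theta_{s_1}\cdots\theta_{s_j}\mathbb R$ with $j\le k$, and let $\mathcal S_{-1}=\{0\}$. A *Soergel module* is a member of some $\mathcal S_k$. Symmetric polynomials of positive degree act as zero on Soergel modules. By Lemma 3.4(ii), each $\theta_J$ takes Soergel modules to Soergel modules.

Let $N\in\mathcal S_k\setminus\mathcal S_{k-1}$ be indecomposable. Up to shift, it is a summand of some $\theta_{s_1}\cdots\theta_{s_k}\mathbb R$. By Lemma 3.4(iii) and the Krull–Schmidt theorem, this remains true after any braid move on the word $s_1\cdots s_k$. By Lemma 3.3, the word cannot have two equal adjacent letters.

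Tits' solution of the word problem [BB, Theorem 3.3.1] now shows that the word is reduced. It also shows that we may use any reduced word for its product $w$. We say that $N$ has *type* $w$; uniqueness of the type will not be needed. Choosing a reduced word that starts with $s$ and applying Lemma 3.4(i), we obtain:
$$\text{if }N\text{ has type }w\text{ and }sw<w,\text{ then }N\text{ is }s\text{-induced.}\tag{3.2}$$

Put $\Phi(w)=\{\beta>0\mid w^{-1}\beta<0\}$. Then $\gamma\in\Phi(w)$ if and only if $sw<w$, and in that case $\Phi(w)=\{\gamma\}\sqcup s\Phi(sw)$.

**Theorem 3.5.** *Let $N$ be an indecomposable Soergel module of type $w$, and let $k=\ell(w)$.*

(i) *There is a form making $N$ Lefschetz, of degree $c$ say, with the following property. There are Lefschetz modules $N_\beta\in\mathcal S_{k-1}$ of degree $c-1$ and homomorphisms $\delta_\beta:N\to N_\beta$, for $\beta\in\Phi(w)$, such that*
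$$\langle hu,v\rangle=\sum_{\beta\in\Phi(w)}(h,\beta)\langle\delta_\beta u,\delta_\beta v\rangle\tag{3.3}$$
*for all linear forms $h$ and all $u,v\in N$.*

(ii) *Let $s$ be a simple reflection, and give $N$ any form making it Lefschetz. Then $a\rho+b\rho^{\rm in}$ satisfies (HR) on $\theta_sN$ for all $a,b>0$. If $sw>w$, the same holds for $a>0=b$.*

*Proof.* We use induction on $k$. Note first that (3.3) implies
$$\langle h^{\rm in}u,v\rangle=\sum_\beta(h,\beta)\langle\delta_\beta u,\delta_\beta v\rangle\qquad(u,v\in\theta_sN),\tag{3.4}$$
where $\delta_\beta$ now stands for $1\otimes\delta_\beta$.

*Proof of (i).* The case $k=0$ is clear. Otherwise choose $s$ with $sw<w$. Then $N$ is a summand of $\theta_sN'$ for an indecomposable $N'$ of type $sw$. Give $N'$ the form and maps provided by (i), and let $c-1$ be its degree. By (ii), $\theta_sN'$ is Lefschetz of degree $c$. Hence so is $N$.

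Equations (3.1) and (3.4) give
$$\langle hu,v\rangle=(h,\gamma)\langle\mu u,\mu v\rangle+\sum_{\beta\in\Phi(sw)}(h,s\beta)\langle\delta_\beta u,\delta_\beta v\rangle\qquad(u,v\in N).$$
This has the shape (3.3), but the targets $\theta_sN'_\beta$ need not be Lefschetz. Split each $N'_\beta$ orthogonally into indecomposables $N''$. These are Lefschetz of degree $c-2$, of some type $w''$ with $\ell(w'')\le k-2$.

If $sw''>w''$, then $\theta_sN''$ is Lefschetz by (ii), and it lies in $\mathcal S_{k-1}$.

If $sw''<w''$, then $\theta_sN''=E_0\oplus E_1$ by (3.2) and Lemma 3.3. The module $E_1\cong N''[1]$ is indecomposable and Lefschetz of degree $c$. It is not isomorphic to $N$, because $N\notin\mathcal S_{k-1}$. By Lemma 3.1, every homomorphism $N\to\theta_sN''$ therefore lands in $E_0$, where the form vanishes. Discarding these summands from the targets leaves the formula unchanged and proves (i).

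*Proof of (ii).* The stated set of parameters $(a,b)$ is connected. By Lemma 3.2 it suffices to prove (HL) for $\eta=a\rho+b\rho^{\rm in}$. This condition does not depend on the form, so we use the form from (i).

If $sw<w$, then $\theta_sN\cong K\otimes_{K^s}K\otimes_{K^s}N_0$. Exchanging the two copies of $K$ exchanges $\rho$ and $\rho^{\rm in}$. In this case we may therefore assume $b\ge a$.

Put $\nu=a\,s\rho+b\rho$. Then $(\nu,\beta)>0$ for all positive roots $\beta\ne\gamma$. If $\gamma\in\Phi(w)$, then also $(\nu,\gamma)=(b-a)(\rho,\gamma)\ge0$. By (3.1),
$$\eta=\nu^{\rm in}+a(\rho,\gamma)\mu^*\mu .$$

Let $u\in(\theta_sN)^j$ satisfy $\eta^ru=0$, where $r=c+1-2j\ge1$. We must show that $u=0$. Split each $N_\beta$ orthogonally into indecomposables $N'$, and let $\delta:N\to N'$ run over the components of the maps $\delta_\beta$. By (3.4),
$$0=a(\rho,\gamma)\langle\mu u,\eta^{r-1}\mu u\rangle+\sum_{\beta,\delta}(\nu,\beta)\langle\delta u,\eta^{r-1}\delta u\rangle.\tag{3.5}$$
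Here $\eta$ acts on $N$ as $(a+b)\rho$ and on $\theta_sN'$ as $a\rho+b\rho^{\rm in}$. All these spaces carry forms of degree $c$, so the vectors $\mu u$ and $\delta u$ are primitive.

The operator $\eta$ satisfies (HR) on $N$. By induction it also satisfies (HR) on $\theta_sN'$, except possibly when $b=0$ and $N'$ is $s$-induced. In this exceptional case, write $\theta_sN'=E_0\oplus E_1$. As $E_1$ is Lefschetz of degree $c+1$, the map $\rho^r$ is injective on $E_1^j$. Hence $\delta u\in E_0$, and the corresponding term of (3.5) is zero.

Thus every term of (3.5) is zero or has sign $(-1)^j$, and so all of them vanish. It follows that $\mu u=0$, and that $\delta u=0$ for each non-exceptional component with $\beta\ne\gamma$. For an exceptional component, $\mu\delta u=\delta\mu u=0$ and $\mu$ is injective on $E_0$, so again $\delta u=0$.

Since $\mu u=0$, we have $u=\gamma\otimes v-1\otimes\gamma v$ for some $v\in N^{j-1}$. By the previous paragraph, $\delta_\beta v=0$ for all $\beta\ne\gamma$. By (3.3), every $s$-invariant linear form kills $v$.

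The element $\sum z_i^2$ also kills $v$, and it equals $\frac12\gamma^2$ plus a quadratic expression in $s$-invariant linear forms. Hence $\gamma^2v=0$, and so $\rho^2v=0$. But $\rho^{r+1}$ is injective on $N^{j-1}$ by (HL), and $r+1\ge2$. Therefore $v=0$ and $u=0$. ∎

**Corollary 3.6.** *If $N$ is an indecomposable Soergel module, then $\mathrm{END}(N)$ is zero in negative degrees and is a division algebra in degree zero.*

*Proof.* An endomorphism of degree $-r$ is a homomorphism $N\to N[r]$. Apply Theorem 3.5(i) and Lemma 3.1. ∎

## 4. Quiver Hecke algebras

### 4.1. The polynomial representation

Fix $\alpha\in Q_+$ of height $d\geq1$, and let
$$\mathrm{Pol}=\bigoplus_{\mathbf i\in I^\alpha}\mathbb R[y_1,\dots,y_d]\,e(\mathbf i).$$
The group $S_d$ permutes both the variables and the words. Write $\sigma_r$ for the action of $s_r$, and put $Z=\mathrm{Pol}^{S_d}$. Let $R_\alpha\subseteq\operatorname{End}_Z(\mathrm{Pol})$ be the algebra generated by the projections $e(\mathbf i)$, the $y_r$, and the operators
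$$\psi_re(\mathbf i)=\begin{cases}(y_r-y_{r+1})^{-1}(1-\sigma_r)e(\mathbf i)&\text{if }i_r=i_{r+1},\\ (y_r-y_{r+1})\sigma_re(\mathbf i)&\text{if }i_r=i_{r+1}+1,\\ \sigma_re(\mathbf i)&\text{otherwise.}\end{cases}$$

After the substitution $y_re(\mathbf i)\mapsto(-1)^{i_r}y_re(\mathbf i)$, these are, up to sign, the operators of the faithful representation in [KL1, §2.3]. So $R_\alpha$ is the Khovanov–Lauda–Rouquier algebra. It is graded by $\deg y_r=2$ and $\deg\psi_re(\mathbf i)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. On $e(\mathbf i)R_\alpha e(\mathbf i)$ this is twice the degree as an operator on polynomials, because a product of generators that returns to $\mathbf i$ exchanges adjacent labels equally often in each direction.

We use the following theorem [KL1, Theorem 1.1 and §§3.1–3.2], composed with the anti-automorphism of $\mathbf f$ that fixes each $F_i$.

**(KL)** Irreducible graded $R_\alpha$-modules are absolutely irreducible. The Grothendieck group of finitely generated graded projective modules is isomorphic to $\mathbf f_\alpha$, with $[R_\alpha e(\mathbf i)]$ corresponding to $F_{i_d}\cdots F_{i_1}$. Each indecomposable projective $P$ has a shift whose class is bar-invariant. For that shift, $([P],[P])$ is the graded dimension of $\mathrm{END}(P)$.

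### 4.2. Finite dimensional quotients

From now on polynomials are graded by $\deg y_r=1$. Put $N=d^2+d$. Choose a finite interval $\Gamma\subset\mathbb Z$ containing $i$ and $i+1$ for each letter $i$ of $\alpha$. For $\mathbf i\in I^\alpha$, $j\in\Gamma$ and $0\le r\le d$, expand
$$c_{j,r}(t)=t^N\prod_{a\le r,\ i_a=j-1}(t-y_a)\prod_{b\le r,\ i_b=j}(t-y_b)^{-1}$$
as a Laurent series in $t^{-1}$. Let $\mathfrak a_{\mathbf i}\subset\mathbb R[y]$ be the ideal generated by the coefficients of negative powers of $t$ in all these series. It is zero in degrees $\le d^2$.

Put $X_{\mathbf i}=\mathbb R[y]/\mathfrak a_{\mathbf i}$. This is a version of the partial flag variety construction of [CR, KL2]; for its relation to Soergel bimodules compare [MSV].

**Lemma 4.1.**

(i) *The subspace $\bigoplus_{\mathbf i}\mathfrak a_{\mathbf i}e(\mathbf i)$ of $\mathrm{Pol}$ is stable under $R_\alpha$.*

(ii) *Take $n=N|\Gamma|$. There are a standard parabolic subgroup $J\subseteq S_n$ and a graded algebra homomorphism $K^J\to X_{\mathbf i}$, with the same image as $Z$, such that $K\otimes_{K^J}X_{\mathbf i}$ is a Soergel module.*

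*Proof.* (i) Fix $r$, and let $\mathfrak a'_{\mathbf i}$ be the ideal obtained by omitting all the series $c_{j,r}$. The operator $\sigma_r$ carries the generators of $\mathfrak a'_{\mathbf i}$ to those of $\mathfrak a'_{s_r\mathbf i}$.

For $j\ne i_r$, the series $c_{j,r}$ is a polynomial multiple of $c_{j,r-1}$. For $j=i_r$, it is a polynomial multiple of $c_{j,r+1}$ unless $i_r=i_{r+1}+1$. In that remaining case,
$$(y_r-y_{r+1})c_{j,r}=c_{j,r+1}-c_{j,r-1}.$$
Hence $(y_r-y_{r+1})\mathfrak a_{\mathbf i}\subseteq\mathfrak a'_{\mathbf i}$ if $i_r=i_{r+1}+1$, and $\mathfrak a_{\mathbf i}=\mathfrak a'_{\mathbf i}$ otherwise. If $i_r=i_{r+1}$, the generators of $\mathfrak a'_{\mathbf i}$ are moreover $\sigma_r$-invariant. Stability under $\psi_r$ follows in each case.

(ii) Let $X^{(r)}$ be the quotient of $\mathbb R[y_1,\dots,y_r]$ defined by the series $c_{j,r'}$ with $r'\le r$. Over $X^{(r)}$ the $c_{j,r}$ are monic polynomials whose degrees sum to $n$. Divide $z_1,\dots,z_n$ into consecutive blocks of these sizes, and let $J_r$ be the corresponding subgroup. Map $K^{J_r}$ to $X^{(r)}$ by sending $\prod_{z\in\text{block }j}(t-z)$ to $c_{j,r}(t)$.

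We show by induction that $K\otimes_{K^{J_r}}X^{(r)}$ is a Soergel module. For $r=0$ it is $\theta_{J_0}\mathbb R$.

Passing from $J_{r-1}$ to $J_r$ moves one variable $z$ from block $i_r$ to block $i_r+1$. The ring $T=K^{J_{r-1}\cap J_r}$ is obtained from $K^{J_{r-1}}$ by adjoining the root $z$ of the polynomial of block $i_r$. Therefore
$$X^{(r)}=X^{(r-1)}[y_r]/(c_{i_r,r-1}(y_r))=T\otimes_{K^{J_{r-1}}}X^{(r-1)},$$
compatibly with the action of $K^{J_r}\subseteq T$. As $K$ is free over $T$, the $T$-module $X^{(r)}$ is a summand of $K\otimes_TX^{(r)}=K\otimes_{K^{J_{r-1}}}X^{(r-1)}$. So $K\otimes_{K^{J_r}}X^{(r)}$ is a summand of $\theta_{J_r}(K\otimes_{K^{J_{r-1}}}X^{(r-1)})$, which completes the induction.

Take $J=J_d$, and put $p_j(t)=\prod_{i_b=j}(t-y_b)$. Since $c_{j,d}=t^Np_{j-1}/p_j$, the coefficients of the $c_{j,d}$ generate the same algebra as those of the $p_j$. This algebra is the image of $Z$. ∎

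**Lemma 4.2.** *The map $e(\mathbf i)R_\alpha e(\mathbf i)\to\mathrm{END}_Z(X_{\mathbf i})$ is bijective in degrees $\le0$.*

*Proof.* Let $G\subseteq S_d$ be the stabilizer of $\mathbf i$, a product of symmetric groups. Then $\mathbb R[y]$ is free over $Z\cong\mathbb R[y]^G$, with a basis in degrees at most $d^2$. As $\mathfrak a=\mathfrak a_{\mathbf i}$ vanishes in these degrees, an endomorphism of $X_{\mathbf i}$ of degree $\le0$ lifts uniquely to a $Z$-endomorphism $\phi$ of $\mathbb R[y]$ of that degree, and $\phi(\mathfrak a)\subseteq\mathfrak a$. This gives injectivity. It remains to show that every such $\phi$ lies in $e(\mathbf i)R_\alpha e(\mathbf i)$.

Put
$$\Delta=\prod_{a<b,\ i_a=i_b}(y_a-y_b),\qquad q_b=\prod_{a<b,\ i_a=i_b-1}(y_b-y_a),$$
and let $\mathfrak b$ be the ideal generated by the $d$ elements $q_by_b^N$. We claim that
$$\Delta\mathfrak a\subseteq\mathfrak b\subseteq\mathfrak a.\tag{4.1}$$
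The first inclusion follows by expanding each $c_{j,r}$ in partial fractions. For the second, note that $c_{i_b,b}(t)$ is a polynomial modulo $\mathfrak a$. Multiply it by its denominator and set $t=y_b$.

Write
$$\phi=\sum_{w\in G}g_w\partial_w=\sum_{w\in G}f_w\,w,$$
where the $\partial_w$ are the divided differences of $G$, the $g_w$ are polynomials and the $f_w$ are rational functions. Choose $w$ with $g_w\ne0$ whose length in $S_d$ is maximal. Then $f_w=\pm g_w/\Delta_w$, where $\Delta_w$ is the divisor of $\Delta$ corresponding to the inversions of $w$ between equal letters.

Let $\psi_w$ be the product of the $\psi_r$ along a reduced word for $w$ in $S_d$. The definition of $\psi_r$ gives
$$\psi_we(\mathbf i)=\pm Q_w\partial_w+(\text{terms }g\,\partial_v\text{ with }v\text{ shorter than }w),$$
where $Q_w=\prod(y_{w(b)}-y_{w(a)})$, the product being over pairs with
$$i_b=i_a+1,\qquad b<a,\qquad w(a)<w(b).\tag{4.2}$$
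It suffices to prove that $Q_w$ divides $g_w$. For then we may subtract $\pm(g_w/Q_w)\psi_we(\mathbf i)$, which preserves $\mathfrak a$ by Lemma 4.1(i), and repeat.

Let $\{p_k\}$ and $\{p_k^\vee\}$ be dual $Z$-bases of $\mathbb R[y]$ for the trace $\Delta^{-1}\sum_{v\in G}\operatorname{sgn}(v)v$. Then $\sum_kp_k\,v(p_k^\vee)$ equals $\Delta$ for $v=1$ and is zero for all other $v\in G$. Hence
$$\sum_kw(p_k)\circ\phi\circ p_k^\vee=\pm\Delta f_w\,w ,$$
so the operator $\Delta f_w\,w$ preserves $\mathfrak a$. Applying it to $q_by_b^N$ and using (4.1), we get
$$\Delta^2f_w\,w(q_b)\,y_{w(b)}^N\in\mathfrak b .$$
The polynomial $\Delta^2f_w\,w(q_b)$ has degree at most $d(d-1)+d-1<N$. There is no linear relation among $y_1^N,\dots,y_d^N$ with coefficients of degree less than $N$. Therefore $q_{w(b)}$ divides $\Delta^2f_w\,w(q_b)$.

For a pair as in (4.2), the form $y_{w(b)}-y_{w(a)}$ divides $q_{w(b)}$, but it divides neither $\Delta$ nor $w(q_b)$. So it divides $g_w$. These forms are pairwise non-proportional, and hence $Q_w$ divides $g_w$. ∎

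### 4.3. Irreducible characters

The next statement is the type A case of a conjecture in [KL1], proved geometrically in [BK4, VV, R2]. The passage from a positive grading to the canonical basis through (C1) is a known device; see [We].

**Theorem 4.3.** *Up to signs, the bar-invariant classes of indecomposable graded projective $R_\alpha$-modules are the elements of $\mathbf B$ of weight $\alpha$.*

*Proof.* Such a module $P$ is a shift of $R_\alpha\epsilon$ for a primitive degree zero idempotent $\epsilon$ in some $e(\mathbf i)R_\alpha e(\mathbf i)$. By Lemmas 4.1(ii) and 4.2, $X=\epsilon X_{\mathbf i}$ is a $K^J$-module whose endomorphism algebra agrees with $\epsilon R_\alpha\epsilon$ in degrees $\le0$. In particular $X$ is indecomposable.

By Lemmas 3.4(i) and 4.1(ii), $K\otimes_{K^J}X$ is an indecomposable Soergel module whose endomorphism algebra contains $\mathrm{END}(X)$. Corollary 3.6 shows that $\epsilon R_\alpha\epsilon$ vanishes in negative degrees and is a division algebra in degree zero. That division algebra is the endomorphism algebra of the head of $P$, so it is $\mathbb R$ by (KL).

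Thus $([P],[P])\in1+q\mathbb Z[[q]]$, and $\pm[P]\in\mathbf B$ by (C1). The classes $[P]$ form a basis of $\mathbf f_\alpha$, so each element of $\mathbf B$ of weight $\alpha$ occurs exactly once. ∎

**Corollary 4.4.** *Up to signs, the characters of the irreducible $H_d$-modules with weights in $I^\alpha$ are the $\chi_b$ for $b\in\mathbf B$ of weight $\alpha$.*

*Proof.* Let $D$ be an irreducible graded $R_\alpha$-module. Then $\dim e(\mathbf i)D$ is the multiplicity of the projective cover of $D$ in $R_\alpha e(\mathbf i)$, ignoring shifts. So (KL) and Theorem 4.3 give the corresponding statement for $R_\alpha$. We pass to $H_d$ by the comparison of [BK2, R1], whose short proof in this case we recall.

The algebra $H_d$ acts faithfully on $\mathbb C[x]$. With $t=x_{r+1}-x_r$, the action of $s_r$ is
$$s_r=t^{-1}+t^{-1}(t-1)\sigma_r=1+(1-t)\,t^{-1}(1-\sigma_r).$$
Complete the center at the orbit $I^\alpha$. By flatness, the completed algebra $\widehat H$ acts faithfully on $\bigoplus_{\mathbf i}\mathbb C[[y]]e(\mathbf i)$, where $x_re(\mathbf i)=(y_r+i_r)e(\mathbf i)$. So does the completion $\widehat R$ of $\mathbb C\otimes R_\alpha$ at the augmentation ideal $Z_+$ of $Z$.

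Use the first formula for $s_r$ when $i_r\ne i_{r+1}$, and the second otherwise. In all cases
$$s_re(\mathbf i)=g\,e(\mathbf i)+g'\psi_re(\mathbf i)$$
for power series $g,g'$ with $g'$ invertible. Hence $\widehat H=\widehat R$, with the same idempotents $e(\mathbf i)$.

The irreducible $\widehat H$-modules are the irreducible $H_d$-modules with weights in $I^\alpha$. The irreducible $\widehat R$-modules are those of the finite dimensional graded algebra $\mathbb C\otimes R_\alpha/Z_+R_\alpha$. They are the complexifications of the irreducible graded $R_\alpha$-modules, taken up to shift. ∎

## 5. The categorification theorem

### 5.1. Specht modules

Let $\mathbf a=(0=a_1\le\dots\le a_l\le a_{l+1}=d)$. Put $H_{\mathbf a}=\bigotimes_kH_{a_{k+1}-a_k}\subseteq H_d$ and
$$u_{\mathbf a}=\prod_{k=1}^l\prod_{j=1}^{a_k}(x_j-m_k).$$
The element $u_{\mathbf a}$ is central in $H_{\mathbf a}$. These elements, and the argument for Lemma 5.2, come from [DJM].

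Let $B=(\lambda^{(1)},\dots,\lambda^{(l)})$ have $d$ boxes, and put $\mathbf a(B)=(a_k(B))_k$. Inflate the irreducible symmetric group module labelled by $\lambda^{(k)}$ by letting the first polynomial generator act as $m_k$. The outer tensor product of these modules is an irreducible $H_{\mathbf a(B)}$-module $S^0(B)$. The *Specht module* is
$$S(B)=H_d\otimes_{H_{\mathbf a(B)}}S^0(B),$$
and we regard $S^0(B)$ as a subspace of it.

By Young's seminormal form and (H2), $\operatorname{ch}S(B)$ is the sum of the residue sequences of the standard fillings of $B$. The coefficient of $\mathbf i$ is therefore $\langle f_{\mathbf i}v_\Lambda,M_B\rangle$, which says that
$$\operatorname{ch}S(B)=\operatorname{ch}S_B\qquad(B\in\mathrm{Col}^\Lambda).\tag{5.1}$$

**Lemma 5.1.**

(i) *$S(B)$ is an $H_d^{\mathbf m}$-module.*

(ii) *$u_{\mathbf a}S(B)=0$ unless $a_k\le a_k(B)$ for all $k$. Moreover $u_{\mathbf a(B)}S(B)\subseteq S^0(B)$.*

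(iii) *$\dim e(\mathbf j)H_d^{\mathbf m}e(\mathbf i)=\sum_B\dim S(B)_{\mathbf j}\,\dim S(B)_{\mathbf i}$.*

*Proof.* The idempotents $e(\mathbf i)$ are polynomials in the $x_r$. So (iii) follows once we know, for all $p,p'\in\mathbb C[x]$, that
$$\operatorname{tr}\big(h\mapsto php'\text{ on }H_d^{\mathbf m}\big)=\sum_B\operatorname{tr}_{S(B)}(p)\,\operatorname{tr}_{S(B)}(p'),\tag{5.2}$$
the sum being over all $l$-multipartitions of $d$.

Let $\mathbf m$ vary in $\mathbb C^l$. The action on $S(B)$ is polynomial in $\mathbf m$ with respect to a fixed basis. Together with (H1), this makes (i), (ii) and (5.2) polynomial identities in $\mathbf m$. We may therefore assume that $m_j-m_k\notin\mathbb Z$ for $j\neq k$.

The weight spaces of $S(B)$ are now one dimensional and indexed by standard fillings. The eigenvalues of $x_1$ are among the $m_k$, which gives (i). By the seminormal form, $H_d^{\mathbf m}\cong\bigoplus_B\operatorname{End}S(B)$ (see [AMR, §6]), which gives (5.2).

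Suppose that $u_{\mathbf a}$ is non-zero on the weight space of some filling. For each non-empty component $k$, the entry in its first box must exceed $a_k$. Hence $1,\dots,a_k$ lie in the first $k-1$ components, for every $k$. Thus $a_k\le a_k(B)$. If equality holds for all $k$, the weight space lies in $S^0(B)$. ∎

**Lemma 5.2.** *Every irreducible $H^\Lambda$-module $D$ is the head of some $S(B)$, with $B\in\mathrm{Col}^\Lambda$ and $u_{\mathbf a(B)}D\ne0$.*

*Proof.* Choose $\mathbf a$ with $u_{\mathbf a}D\ne0$ and $\sum a_k$ maximal. This is possible because $u_{\mathbf a}=1$ when $a_1=\dots=a_l=0$.

Whenever $a_k<a_{k+1}$, the element $x_{a_k+1}-m_k$ kills $u_{\mathbf a}D$. For $k>1$ this follows from maximality, and for $k=1$ from the cyclotomic relation. So the $H_{\mathbf a}$-module $u_{\mathbf a}D$ is inflated from a product of symmetric groups. It therefore contains some $S^0(B)$ with $\mathbf a(B)=\mathbf a$. By Frobenius reciprocity, $D$ is a quotient of $S(B)$. In particular the residues of $B$ lie in $I$.

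A proper submodule $M$ of $S(B)$ meets $S^0(B)$ trivially, since $S^0(B)$ is irreducible and generates $S(B)$. So $u_{\mathbf a}M=0$ by Lemma 5.1(ii). As $u_{\mathbf a}S(B)\ne0$, the sum of all proper submodules is proper. ∎

### 5.2. The main categorification theorem

**Theorem 5.3.** *For $A\in\mathrm{Std}^\Lambda$, the module $S(A)$ has irreducible head $D(A)$, and $\operatorname{ch}D(A)=\operatorname{ch}D_A$. These modules form a complete irredundant set of irreducible $H^\Lambda$-modules.*

*Proof.* By (2.3) and Corollary 4.4, there are pairwise non-isomorphic irreducible $H_d$-modules $D(A)$ with characters $\pm\operatorname{ch}D_A$. By (5.1) and (2.2),
$$\operatorname{ch}S(B)=\sum_Ad_{A,B}(1)\operatorname{ch}D_A .$$
Take $B=A$. Since $d_{A,A}=1$ and irreducible characters are linearly independent, the sign must be $+$.

It follows that $[S(B):D(A)]=d_{A,B}(1)$, and that $S(B)$ has no other composition factors. So each $D(A)$ is an $H^\Lambda$-module, and by Lemma 5.2 there are no further irreducible $H^\Lambda$-modules.

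Finally, apply Lemma 5.2 to $D(A)$. It is the head of some $S(B)$, so $A\le B$. The element $u_{\mathbf a(B)}$ does not kill $D(A)$, and hence does not kill $S(A)$. Lemma 5.1(ii) gives $a_k(B)\le a_k(A)$ for all $k$, and $A=B$ by (2.1). ∎

Let $Y(A)$ be the projective cover of $D(A)$.

**Theorem 5.4.** *Identify $[\operatorname{Rep}(H^\Lambda)]$ with $V(\Lambda)^*_{\mathbb Z}$ by $[D(A)]\mapsto D_A$, and $[\operatorname{Proj}(H^\Lambda)]$ with $V(\Lambda)_{\mathbb Z}$ by $[Y(A)]\mapsto P_A$, for $A\in\mathrm{Std}^\Lambda$. Then:*

(i) *The natural map $[\operatorname{Proj}(H^\Lambda)]\to[\operatorname{Rep}(H^\Lambda)]$ is the inclusion $V(\Lambda)_{\mathbb Z}\subseteq V(\Lambda)_{\mathbb Z}^*$, and so is injective.*

(ii) *$[S(A)]=S_A$ for all $A\in\mathrm{Col}^\Lambda$. The classes with $A\in\mathrm{Std}^\Lambda$ form a basis, the standard monomial basis.*

(iii) *$[S(B)]=\sum_{A\in\mathrm{Std}^\Lambda}d_{A,B}(1)[D(A)]$ for all $B\in\mathrm{Col}^\Lambda$, and $d_{A,B}(1)$ is the coefficient of $M_B$ in $P_A$.*

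(iv) *The Cartan pairing $\dim\operatorname{Hom}(P,M)$ is the Shapovalov pairing.*

(v) *On both Grothendieck groups, the functors $e_i$ and $f_i$ act as the Chevalley generators.*

(vi) *For $A\in\mathrm{Std}^\Lambda$, the module $e_iD(A)$ is non-zero exactly when $\tilde e_iA$ is defined. It is then self-dual and indecomposable, with socle and head both isomorphic to $D(\tilde e_iA)$. The same holds with $f_i,\tilde f_i$ in place of $e_i,\tilde e_i$.*

*Proof.* By Theorem 5.3, the first identification preserves characters. So (ii) and (iii) follow from (5.1), (2.2) and the unitriangularity of $(d_{A,B})$. Part (iv) holds because a pair of dual bases is sent to a pair of dual bases.

For (i), let $P=H_d^{\mathbf m}e(\mathbf i)$ with $\mathbf i\in I^d$. We have
$$\dim\operatorname{Hom}(P,D(A))=\dim D(A)_{\mathbf i}=\langle f_{\mathbf i}v_\Lambda,D_A\rangle,$$
so $[P]=f_{\mathbf i}v_\Lambda$ in $V(\Lambda)_{\mathbb Z}$. By Lemma 5.1(iii) and (5.1),
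$$\dim P_{\mathbf j}=\sum_B\langle f_{\mathbf j}v_\Lambda,M_B\rangle\langle f_{\mathbf i}v_\Lambda,M_B\rangle=\langle f_{\mathbf j}v_\Lambda,f_{\mathbf i}v_\Lambda\rangle .$$
Thus $[P]=f_{\mathbf i}v_\Lambda$ in $V(\Lambda)^*_{\mathbb Z}$ as well. These vectors span $\mathbb Q\otimes V(\Lambda)_{\mathbb Z}$, which proves (i).

For (v), the functor $e_i$ and the Chevalley generator $e_i$ have the same effect on characters: they keep the words ending in $i$ and delete that letter. So they agree on $V(\Lambda)^*_{\mathbb Z}$. By (iv) and adjunction, the two operators $f_i$ agree on $V(\Lambda)_{\mathbb Z}$. Both functors are exact and preserve projectives by (H3), and the two lattices span the same rational vector space. The other two cases therefore follow from (i).

For (vi), induction using (C3) shows that $e_i^kD_A\ne0$ if and only if $k\le\varepsilon_i(A)$. By (v), the same holds for $D(A)$. Suppose $\varepsilon_i(A)>0$. By (C3), the only composition factor of $e_iD(A)$ not killed by $e_i^{\varepsilon_i(A)-1}$ is $D(\tilde e_iA)$. So this module is the socle, by (H3).

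Consequently the space
$$\operatorname{Hom}(f_iD(A),D(B))\cong\operatorname{Hom}(D(A),e_iD(B))$$
is one dimensional if $B=\tilde f_iA$, and is zero otherwise. This determines the head of $f_iD(A)$, and shows when that module vanishes. Both $e_iD(A)$ and $f_iD(A)$ are self-dual by (H2) and (H3). Hence each, when non-zero, has irreducible socle isomorphic to its head, and is indecomposable. ∎
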